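# Truthful Online Scheduling with Private Deadlines and Latency-Dependent Values

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cloud customers know privately how much a job is worth and how soon they need it. We determine, up to constant factors, how much welfare an online scheduler of unit jobs must lose to elicit this information when values are unbounded.

For jobs with private values, arrival times and deadlines, Lavi and Nisan showed that no deterministic truthful mechanism on one node is constant-competitive. The best randomized guarantee we know of, due to Cole, Dobzinski and Fleischer, is logarithmic in the horizon. We give a universally truthful 10-competitive mechanism that flips a single coin, and a deterministic 7-competitive mechanism for two or more nodes.

If values may decline with latency in an arbitrary way, no constant is possible. The optimal ratio is then $\Theta(\log S/\log\log S)$, where $S$ is the longest useful delay, although a 2-competitive algorithm exists without incentives. Finally, if customers cannot overstate their deadlines, the optimal ratio of universally truthful mechanisms is exactly $e/(e-1)$.

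## 1 Introduction

A cloud platform decides which jobs to run, and when, on the basis of what its customers tell it. Three features make this difficult.

- *Private Timing.* A customer can submit a job late, and can claim to be more or less patient than she is.
- *Unpredictable Values.* A job may arrive at any moment that is worth more than all earlier jobs together.
- *Latency-dependent Utility.* Some customers have a hard deadline. Others lose value gradually while they wait.

Babaioff et al. [3] model these features, apart from strategic submission times, together with uncertain job requirements. For adversarial inputs they give an approximately truthful $O(\log(D_mH))$-competitive mechanism, where $D_m$ bounds durations and $H$ is the ratio between the largest and smallest positive values. For unit jobs, an algorithm that ignores incentives is 2-competitive whatever $H$ is [9].

Can a truthful mechanism also be constant-competitive? To our knowledge this was open even for unit jobs with hard deadlines. Consider the greedy mechanism, which runs the most valuable waiting job and charges it the lowest price over its reported window. An impatient customer can report a long window, be served at once, and pay the price of a quiet round that she would never have waited for. Lavi and Nisan [11] showed that every deterministic truthful mechanism on one node has an unbounded ratio. Cole, Dobzinski and Fleischer [7] obtained a randomized ratio of $O(\log T)$ for horizon $T$, and a lower bound of 2.

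### 1.1 Our Contributions and Techniques

**A Constant Ratio for Private Deadlines.** Our main result closes this gap up to a constant factor.

**Theorem 1.1 (Informal).** *For unit jobs with private values, arrival times and deadlines, there is a universally truthful 10-competitive mechanism for one node. For two or more nodes there is a deterministic truthful 7-competitive mechanism. Each job pays at the moment it runs.*

The mechanism accepts jobs greedily and runs them as late as possible. An accepted job books the last round of its window that no more valuable job has booked, and its value becomes a reserve price for that round. So when a job runs, the rest of its window is priced above its value, and no later round can lower its payment. Displacing a booking may force one extra job to run immediately. A second node absorbs that job. On one node, a coin flip chooses alternate rounds for this purpose.

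For longer jobs with some slack, we obtain a ratio of $O(\log D_m)$ with no dependence on $H$ (Corollary 4.3).

**A Tight Bound for Latency-Dependent Values.** For the general value functions of [3], incentives alone rule out a constant ratio.

**Theorem 1.2 (Informal).** *For unit jobs with public arrival times and private non-increasing value functions that vanish after $S$ rounds, the optimal truthful ratio is $\Theta(\log S/\log\log S)$, for every number of nodes.*

The lower bound holds for truthfulness in expectation, even if the mechanism may withhold finished results. It has two ingredients. First, repeatedly restarting the input at higher values shows that a mechanism cannot promise service much faster than it can provide it. Second, the part of a job's late service that is not promised cannot depend on the job's value for early service. A single job can therefore imitate the customers of all time scales at once, and it can be served only once.

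**An Exact Ratio with Withheld Results.** Restarting also settles the model in which overstating a deadline is impossible.

**Theorem 1.3 (Informal).** *If customers can only shorten their windows, the optimal ratio of universally truthful mechanisms is $e/(e-1)$, for every number of nodes.*

### 1.2 Related Work

**Cloud pricing.** The mechanisms of [3] commit to a launch plan at submission and handle uncertain durations. Ours do neither. Their prices increase exponentially with usage, as in [4], which is where the dependence on $H$ comes from. Azar et al. [2] study truthful scheduling of preemptible jobs with slack, including commitments made before the deadline.

**Online mechanism design.** Porter [12] and Hajiaghayi et al. [10] exclude late deadline reports, which can be enforced by withholding results until the reported deadline. For unit jobs on one node, the best deterministic ratio is then 2 [10]. Lavi and Nisan [11] allow arbitrary deadline reports, and get around their impossibility result by weakening the solution concept. Cole et al. [7] introduced *prompt* mechanisms, which fix a payment when the job runs. The idea behind our Theorem 5.4, entering each job in one randomly chosen auction, is theirs.

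**Online scheduling.** Without incentives, unit jobs with deadlines admit the optimal deterministic ratio $(1+\sqrt5)/2$ [13] and the randomized ratio $e/(e-1)$ [6]. Our booking rule is the classical latest-free-slot greedy rule, which is related to the plans of [13]. For long jobs without slack, no constant ratio is possible [5]. The upper bound in Theorem 1.3 is the algorithm of Aggarwal et al. [1], applied to scheduling as in [8]. Only the lower bound there is new.

## 2 Our Model

The platform has $C$ identical *nodes*, and time proceeds in rounds. Except in Corollary 4.3, a job needs one node for one round. Each job belongs to a different agent, whose utility is her value minus her payment. A mechanism learns of a job when it is submitted. We consider two variants.

In the *deadline variant*, job $j$ has a value $v_j>0$ and a window $[a_j,d_j]$. Its agent receives $v_j$ if the job runs in the window, and nothing otherwise. She may report any value, any deadline, and any arrival time that is at least $a_j$.

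In the *latency variant*, arrival times are public, as submission times are in [3]. Job $j$ has a private non-increasing function $V_j\ge0$. It is worth $V_j(s)$ if it is served in the $s$-th round of its stay, and $V_j(s)=0$ for $s>S$.

A deterministic mechanism is *truthful* if reporting truthfully is optimal for every profile of other reports, including later ones. A randomized mechanism is *universally truthful* if it is truthful for every outcome of its coins. It is *truthful in expectation* if, for every such profile, truthful reporting maximizes expected utility.

A mechanism is *$\alpha$-competitive* if on every input its expected welfare is at least $\mathrm{OPT}/\alpha$, where $\mathrm{OPT}$ is the optimal welfare in hindsight. Inputs do not depend on the coins.

**Technical assumptions.** Mechanisms are measurable and have finite expected payments. Unserved jobs pay nothing, and truthful agents never have negative utility. The welfare of a schedule equals $\int_0^\infty N_\theta\,d\theta$, where $N_\theta$ is the number of jobs that obtain value at least $\theta$. It therefore suffices to compare these counts for each $\theta>0$. Appendix A lists the notation.

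## 3 The General Framework

Both of our deadline mechanisms divide the capacity into a sequence of *stages*. Each stage has a *spare place* and a *main place*, and each place can run one job.

**Keys and bookings.** The *key* of a job is its reported value, with ties broken by a fixed order on identities. "Higher" and "lower" refer to keys. The key $\bot$ has value $0$ and is lower than every job. Each current or future stage is either vacant or booked by one accepted job, its *holder*.

**Waiting jobs.** There are two kinds of jobs.

- A *regular* job has an interval of stages. It *waits* in each of them until it is accepted.
- A *brief* job is attached to one stage $k$. It waits in that stage only if it is higher than $\pi_{k-1}$.

Here $\pi_k$, the *bar* of stage $k$, is the highest key among the jobs waiting in $k$ and the holder of $k$ at the start of that stage. It is $\bot$ if there are no such jobs. Brief jobs are needed only when $C=1$.

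> **Algorithm 1 (stage $k$).**
> 1. If the highest waiting job $j$ is higher than the holder of $k$, or $k$ is vacant, accept $j$.
> 2. If an accepted $j$ is brief, run it in the spare place. If it is regular, call Book($j$).
> 3. Run the holder of $k$, if any, in the main place.
>
> **Book($i$).** Find the last stage $s\ge k$ in the interval of $i$ that is not held by a higher job.
> - If there is none, run $i$ in the spare place.
> - Otherwise make $i$ the holder of $s$. If this displaces a job $i'$, call Book($i'$).

**Lemma 3.1.** *Algorithm 1 has the following properties.*

(a) *The key of a stage's holder never decreases. Every accepted job runs exactly once, in one of its own stages, and each place runs at most one job.*

(b) *When a regular job runs in stage $s$, all later stages of its interval are held by higher jobs. If it runs in the spare place, then it was accepted before $s$, and a higher job was accepted in $s$.*

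(c) *When a job waits, is accepted, holds a stage or runs does not depend on lower jobs.*

*Proof.* A holder is displaced only by a higher job. Keys therefore decrease along a chain of calls to Book, and the chain terminates. Each stage starts at most one chain, and only the last call of a chain can use the spare place. A stage that accepts a brief job starts no chain. A booked job keeps a booking in its interval until it runs. This proves (a).

After Book($i$), all stages of $i$'s interval beyond its booking are held by higher jobs. If $i$ obtains no booking, this is true of all its remaining stages. By (a), these stages remain so held. A newly accepted regular job always obtains a booking, because the current stage is not held by a higher job. So a regular job in the spare place was displaced in a chain started by a higher job. This proves (b).

For (c), a waiting job is accepted exactly when no higher job waits in or holds the current stage. A brief job waits exactly when no higher job waited in the previous stage or held it at its start. Book($i$) consults only higher jobs, and only a higher job can displace $i$. The claim follows by induction on stages. ∎

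**Prices.** Let $\pi^{-j}_k$ be the bar of stage $k$ when the algorithm is run without job $j$. It does not depend on $j$'s report.

**Lemma 3.2.** *A brief job $j$ at stage $k$ is accepted if and only if it is higher than $\max(\pi^{-j}_{k-1},\pi^{-j}_k)$.*

*A regular job $j$ with interval $[k_1,k_2]$ is accepted if and only if it is higher than $\min_{k\in[k_1,k_2]}\pi^{-j}_k$. If it runs in the main place of stage $s$, this minimum is attained in $[k_1,s]$. If it runs in the spare place, the minimum is attained in $[k_1,s-1]$.*

*Proof.* Until $j$ is accepted, the runs with and without $j$ coincide. Indeed, if $j$ waits and is not accepted, some higher job waits in or holds the stage, so $j$ affects neither the bar nor the decision. Hence $j$ is accepted in the first stage $k$ in which it waits and is higher than $\pi^{-j}_k$. This gives both acceptance rules.

Suppose a regular job $j$ runs in stage $s$. By Lemma 3.1(b), at that moment every stage in $(s,k_2]$ is held by a job higher than $j$. By (c), the same jobs hold these stages in the run without $j$. By (a), $\pi^{-j}_k$ is higher than $j$ for all $k\in(s,k_2]$, whatever arrives later. The stage in which $j$ was accepted has $\pi^{-j}_k$ lower than $j$. So the minimum is attained in $[k_1,s]$.

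If $j$ runs in the spare place, a higher job is accepted in stage $s$ in both runs. Then $\pi_s^{-j}$ is also higher than $j$. ∎

**Welfare.** Fix $\theta>0$. Let $A_\theta$ be the number of accepted jobs of value at least $\theta$. Call a stage *blocked* if its bar has value at least $\theta$.

**Lemma 3.3.** *At most $2A_\theta$ stages are blocked.*

*Proof.* If the bar comes from a waiting job, that job is accepted in the stage. If it comes from the holder, a job at least as high runs in the main place. Each job is accepted at most once and runs at most once. ∎

## 4 Constant-Competitive Mechanisms for Deadlines

**Theorem 4.1.** *In the deadline variant:*

(i) *For $C\ge2$ there is a deterministic truthful mechanism with ratio $1+2C/\lfloor C/2\rfloor$. This is 5 for even $C$ and at most 7 for every $C\ge2$.*

(ii) *For $C=1$ there is a universally truthful 10-competitive mechanism that uses one fair coin.*

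*Both mechanisms are prompt, run in polynomial time, and need no bounds on values or windows.*

### 4.1 Proof of Theorem 4.1

We first isolate what truthfulness requires. For a key $P$, write $|P|$ for its value.

**Lemma 4.2.** *Fix job $j$, the other reports and the coins. Suppose each interval $I$ of rounds has a key $P(I)$, possibly $+\infty$, such that:*

1. *$I\subseteq I'$ implies $P(I')\le P(I)$.*
2. *With reported window $I=[a,d]$, job $j$ runs if and only if it is higher than $P(I)$.*
3. *In that case it runs in a round $s\in I$ with $P([a,s])=P(I)$.*

*Then charging $|P([a,s])|$ when $j$ runs makes truthful reporting optimal for $j$.*

*Proof.* Let the true type be $(v,[a,d])$. Reporting it gives utility $\max(0,v-|P([a,d])|)$. Consider any report with arrival time $a'\ge a$. If the job does not run by round $d$, its utility is at most $0$. If it runs in a round $s\le d$, then $[a',s]\subseteq[a,d]$. It therefore pays $|P([a',s])|\ge|P([a,d])|$. ∎

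In both mechanisms, $P([a,s])$ is computed by simulating the run without $j$ up to round $s$. This gives promptness and polynomial time.

**Two or more nodes.** Let $R=\lfloor C/2\rfloor$. Each round consists of $R$ consecutive stages, and each stage uses two nodes. All jobs are regular, and a job's interval consists of all stages in its window. Let $P(I)$ be the minimum of $\pi^{-j}_k$ over the stages in $I$. Condition 1 is immediate, and Lemma 3.2 gives conditions 2 and 3.

For welfare, fix $\theta$ and an optimal schedule. Consider a job of value at least $\theta$ that this schedule runs in round $t$ and that we never accept. It waits in all $R$ stages of round $t$, so they are all blocked. By Lemma 3.3, at most $2A_\theta/R$ rounds are entirely blocked. The optimal schedule thus runs at most $A_\theta+2CA_\theta/R$ jobs of value at least $\theta$. Integrating over $\theta$ proves (i).

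**One node.** Flip a coin $b\in\{0,1\}$. Stage $k$ consists of round $2k+b$, its spare place, and round $2k+b+1$, its main place. Steps 1 and 2 of Algorithm 1 are performed in the first of these rounds. We classify windows as follows.

- A window that contains both rounds of some stage is regular. Its interval is the set of stages it fully contains, and $P$ is the minimum of $\pi^{-j}_k$ over them.
- A window that is not regular but contains the first round of a stage $k$ is brief. It necessarily ends in that round. We set $P=\max(\pi^{-j}_{k-1},\pi^{-j}_k)$.
- Any other window is a single second round. We ignore the job and set $P=+\infty$.

For condition 1, the only case to check is a brief window at stage $k$ inside a regular window. The regular window contains the first round of $k$ and some full stage. So it contains stage $k-1$ or stage $k$ in full, and its key $P$ is no higher.

Condition 2 is Lemma 3.2. For condition 3, a brief job runs in the last round of its window. Suppose a regular job with interval $[k_1,k_2]$ runs in round $s$, which belongs to stage $k$. The full stages of $[a,s]$ are $[k_1,k]$ if $s$ is the main place, and $[k_1,k-1]$ if $s$ is the spare place. In both cases Lemma 3.2 gives $P([a,s])=P([a,d])$.

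For welfare, fix $\theta$ and an optimal schedule. Consider a job of value at least $\theta$ that this schedule runs in the first round of stage $k$ and that we never accept.

- If the job is regular, it waits in stage $k-1$ or in stage $k$.
- If it is brief, it either waits in stage $k$ or is lower than $\pi_{k-1}$.

In each case stage $k-1$ or stage $k$ is blocked. By Lemma 3.3, at most $4A_\theta$ indices $k$ have this property. So the optimal schedule runs at most $5A_\theta$ jobs of value at least $\theta$ in first rounds. Every round is a first round with probability $1/2$. Hence $\mathbb E[A_\theta]$ is at least one tenth of the optimal count, which proves (ii). ∎

### 4.2 Longer Jobs

Now let job $j$ need one node for $\ell_j\le D_m$ consecutive rounds within its window. The duration $\ell_j$ is private, and a job is stopped once its reported duration has elapsed.

**Corollary 4.3.** *For every $C$ there is a prompt, universally truthful mechanism that is $40(\lceil\log_2D_m\rceil+1)$-competitive on all inputs in which each window contains at least $2\ell_j$ rounds.*

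The mechanism picks a random duration class and applies Theorem 4.1 to a grid of start times. The proof is in Appendix B.

## 5 Latency-Dependent Values

For the lower bound we give the mechanism extra power: it may run a job in one round and deliver the result in a later round. "Served" refers to delivery.

**Theorem 5.1.** *Let $m\ge4$ and $S\ge m^m$. In the latency variant, for every $C$, no mechanism that is truthful in expectation has ratio below $m/22$.*

### 5.1 Restarts

A *burst* is a random set of jobs that arrive together and have no value after $S$ rounds. We consider inputs made of independent bursts $1,\dots,B$. Burst $b+1$ arrives $g_b$ rounds after burst $b$, where the *gaps* $g_1,\dots,g_B$ come from a finite set $G$ of positive integers. We count only service within a burst's $S$ rounds.

**Lemma 5.2.** *Fix an online algorithm and $\epsilon>0$, and let $B=\lceil S/\epsilon\rceil$. There are an index $b$ and gaps $g_1,\dots,g_{b-1}$ with the following property. For every $g\in G$, there is a choice of the remaining gaps, with $g_b=g$, under which the expected number of served jobs of burst $b$ is at most $(1+\epsilon)Cg$.*

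*Proof.* Otherwise we can choose $g_1,\dots,g_B$ one after another so that, whatever the later gaps are, more than $(1+\epsilon)Cg_b$ jobs of burst $b$ are served in expectation. Let $\tau=\sum_bg_b\ge S/\epsilon$. On the resulting input, more than $(1+\epsilon)C\tau\ge C(\tau+S)$ jobs are served in expectation. All of them run within $\tau+S$ rounds, a contradiction. ∎

### 5.2 Proof of Theorem 5.1

We may assume $S=m^m$.

**The bursts.** Number rounds from the arrival of a burst, starting at 1. Put $t_i=m^i$ and $v_i=m^{-i}$. For $1\le i\le m$, *block* $i$ is the set of rounds $(t_{i-1},t_i]$.

Draw $w=(w_1,\dots,w_m)$ with independent coordinates, where $w_i$ is uniform on $[v_i,2v_i]$. Define the value function $W_w$ to be $w_i$ on block $i$, $w_1$ in round 1, and $0$ after round $S$. Define its truncations
$$T_{i,w}(s)=\min\{w_i,\,W_w(s)\}.$$
These functions are non-increasing, and $T_{i,w}$ agrees with $W_w$ after round $t_{i-1}$.

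A burst has $N=C\sum_{i=1}^m m^i$ independent jobs. Each draws a *class* $i$ with probability $q_i=Cm^i/N$, draws its own $w$, and has value function $T_{i,w}$.

The values in burst $b$ are multiplied by $(2S)^b$. From now on we measure value in the units of the burst under discussion. Since $N\le2CS$, all earlier bursts together are worth at most $(4CS/m)\cdot 2/(2S)\le C$.

Apply Lemma 5.2 with $\epsilon=1$ and $G=\{t_0,\dots,t_{m-1}\}$, and fix the resulting $b$ and earlier gaps. Let $f$ be the input that ends with burst $b$. Let $f_i$ be the input that the lemma provides for $g=t_{i-1}$. The inputs $f$ and $f_i$ agree through round $t_{i-1}$ of burst $b$.

**What truthfulness implies.** Fix a job $j$ of burst $b$ and the reports of all other jobs. Let $X_i^f(V)$ be the probability that $j$ is served in block $i$ under $f$ when it reports $V$. Define $X_i^{f_i}(V)$ in the same way.

**Lemma 5.3.** *For every $i$,*
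$$\mathbb E_w\,X_i^f(T_{i,w})\;\le\;\mathbb E_w\,X_i^{f_i}(T_{i,w})+\mathbb E_w\,X_i^f(W_w).$$

*Proof.* Let $x^f_s(V)$ be the probability of service in round $s$, and let $U^f(V)$ be the expected utility of type $V$. Truthfulness makes $U^f$ convex, with subgradient $x^f(V)$ at $V$. Along a segment $V_\lambda=(1-\lambda)V_0+\lambda V_1$ we therefore have
$$U^f(V_1)-U^f(V_0)=\int_0^1\sum_s x^f_s(V_\lambda)\,\bigl(V_1(s)-V_0(s)\bigr)\,d\lambda .$$
The same holds for $f_i$. Because the mechanism is online, $x_s^f=x_s^{f_i}$ for $s\le t_{i-1}$. So $\Gamma=U^f-U^{f_i}$ satisfies
$$\Gamma(V_1)-\Gamma(V_0)=\int_0^1\sum_{s>t_{i-1}}\bigl(x^f_s-x^{f_i}_s\bigr)(V_\lambda)\,\bigl(V_1(s)-V_0(s)\bigr)\,d\lambda. \tag{1}$$
In particular, $\Gamma(T_{i,w})=\Gamma(W_w)$ for every $w$.

Now move $w_i$ from $v_i$ to $2v_i$, keeping the other coordinates fixed. Both $T_{i,w}$ and $W_w$ move along segments. After round $t_{i-1}$, both change only on block $i$, where they equal $w_i$. Applying (1) to the two segments gives
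$$\int_{v_i}^{2v_i}\bigl(X_i^f-X_i^{f_i}\bigr)(T_{i,w})\,dw_i=\int_{v_i}^{2v_i}\bigl(X_i^f-X_i^{f_i}\bigr)(W_w)\,dw_i\le\int_{v_i}^{2v_i}X_i^f(W_w)\,dw_i .$$
Divide by $v_i$ and average over the other coordinates. ∎

Let $D_i$ be the expected number of class-$i$ jobs of burst $b$ served in block $i$ under $f$. Average Lemma 5.3 over the other jobs' types, which are independent of $j$'s. Then multiply by $q_i$ and sum over $j$.

The left side becomes $D_i$. The first term on the right becomes the corresponding count under $f_i$, which is at most $2Ct_{i-1}$ by Lemma 5.2. Thus
$$D_i\le 2Ct_{i-1}+q_i\sum_j\mathbb E\,X^f_{j,i}(W_w),$$
where the subscript $j$ names the job.

A job is served at most once, so $\sum_iX^f_{j,i}(W_w)\le1$. Also $v_it_{i-1}=1/m$ and $v_iq_i=C/N$. Multiplying by $v_i$ and summing over $i$ gives
$$\sum_{i=1}^m v_iD_i\le 2C+C=3C. \tag{2}$$

**The mechanism's welfare on $f$.** Earlier bursts contribute at most $C$. The class-$i$ jobs of burst $b$ contribute in three ways.

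- At most $Ct_{i-1}$ of them are served before block $i$. They contribute at most $2v_iCt_{i-1}=2C/m$.
- Those served in block $i$ contribute at most $2v_iD_i$ in expectation.
- Those served later are worth at most $2v_i/m$ each. They contribute at most $2C/m$ in expectation.

By (2), the expected welfare is at most $C+2C+6C+2C=11C$.

**The optimum on $f$.** The number $N_i$ of class-$i$ jobs is binomial with mean $\mu_i=Cm^i\ge4$. Hence
$$\mathbb E\min(N_i,\mu_i)=\mu_i-\tfrac12\mathbb E|N_i-\mu_i|\ge\mu_i-\tfrac12\sqrt{\mu_i}\ge\tfrac34\mu_i .$$
Block $i$ has room for at least $\frac34\mu_i$ jobs. Serving class $i$ in block $i$ therefore gives
$$\mathbb E[\mathrm{OPT}]\ge\sum_i\tfrac9{16}v_i\mu_i\ge Cm/2 .$$
The ratio is at least $m/22$. ∎

All positive values in this proof lie in $[1,(2S)^S]$. So the theorem also gives a lower bound of $\Omega(\log\log H/\log\log\log H)$ when $S$ is unrestricted.

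### 5.3 A Matching Mechanism

Let $m\ge2$ be the least integer with $m^m>S$. Each arriving job draws $i$ uniformly from $\{0,\dots,m-1\}$. It then draws a *ticket*, which is a uniformly random round among the first $m^i$ rounds of its stay. Each round sells its $C$ nodes to its ticket holders in a $(C+1)$-st price auction. A job's bid is its reported value for that round.

**Theorem 5.4.** *In the latency variant, this mechanism is prompt, universally truthful and $7m$-competitive.*

*Proof Sketch.* A job's ticket does not depend on its report. With probability $1/m$, the job draws the scale just below its optimal delay. If most rounds of that scale are uncongested, it contributes a constant in expectation. The other jobs are charged to congested rounds by a covering argument, which loses a factor $O(m)$. These two losses add. The full proof is in Appendix C. ∎

## 6 Withheld Results

We return to the deadline variant, and now assume that agents can report only sub-windows of their true windows, as in [10, 12].

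**Theorem 6.1.** *In this model, for every $C$, the optimal ratio of universally truthful mechanisms is $e/(e-1)$.*

*Proof Sketch.* If a truthful mechanism would serve a job that reported deadline $g$, it must also serve that job under any later deadline, whatever arrives after round $g$. Lemma 5.2 limits how many such promises it can make by round $g$. On a burst with uniformly random deadlines, these limits force it to lose a $1/e$ fraction of the jobs. The full proof is in Appendix D. ∎

## 7 Conclusions and Future Work

Whether truthful online scheduling of unit jobs admits a constant ratio depends on the shape of the customers' values. For hard deadlines it does, even when every parameter is private. For general latency-dependent values it does not, even with public arrival times, randomization and large capacity.

Several gaps remain. On one node with private deadlines, the optimal ratio lies between 2 [7] and 10. Theorem 6.1 does not cover truthfulness in expectation. For latency-dependent values, our bounds are tight in $S$ but not in $H$, and the mechanism needs public arrival times. Finally, we have not treated long jobs without slack, or the uncertain durations of [3].

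## A Table of Notation

| Symbol | Meaning |
|---|---|
| $C$ | number of nodes |
| $v_j,\ [a_j,d_j]$ | value and window of job $j$ (deadline variant) |
| $V_j$ | value function of job $j$ (latency variant) |
| $S$ | number of rounds for which a job can have positive value |
| $H$ | ratio of the largest to the smallest positive value |
| $D_m$ | maximum duration |
| $\pi_k,\ \pi_k^{-j}$ | bar of stage $k$, with and without job $j$ |
| $P(I)$ | key that a job with window $I$ must exceed |
| $A_\theta$ | number of accepted jobs of value at least $\theta$ |

## B Proof of Corollary 4.3

Choose $L$ uniformly among the powers of two up to $2^{\lceil\log_2D_m\rceil}$. Choose a uniformly shifted grid of rounds with spacing $L$. A job with reported duration $\ell\le L$ and window $[a,d]$ becomes a unit job whose window is the set of grid points in $[a,d-\ell+1]$. Other jobs are ignored. Run the mechanism of Theorem 4.1 on the grid, and start each job at the grid point assigned to it. Each job finishes before the next grid point.

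**Incentives.** A job that understates its duration cannot finish. Under any other report, the job obtains value only if it starts at a grid point in its true unit window. Its reported unit window begins no earlier than the true one. The proof of Lemma 4.2 therefore applies unchanged.

**Welfare.** Fix an optimal schedule, and consider its jobs with durations in $(L/2,L]$. For $L=1$ they form a feasible grid schedule.

For $L\ge2$, each such job has more than $L/2$ feasible start rounds. Fix $L/2$ consecutive feasible start rounds that include its optimal start. With probability $1/2$ these contain a grid point, and we map the job to that point. Jobs mapped to the same point have optimal starts less than $L$ apart, so at most two of them come from each node. Keeping the more valuable one gives a feasible grid schedule. Its expected value is at least a quarter of the value of this duration class.

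Averaging over $L$ and applying Theorem 4.1 gives the ratio $4\cdot10\cdot(\lceil\log_2D_m\rceil+1)$. ∎

## C Proof of Theorem 5.4

For fixed tickets, each job takes part in one truthful auction that its report does not select. This gives universal truthfulness and promptness.

Fix $\theta>0$ and an optimal schedule. Let $J$ be the set of jobs that obtain value at least $\theta$ in this schedule. For $j\in J$, let $o_j$ be its round and define $i_j$ by
$$m^{i_j}\le o_j-a_j+1<m^{i_j+1}.$$
Let $I_j$ consist of the first $m^{i_j}$ rounds of its stay. Job $j$ is worth at least $\theta$ throughout $I_j$.

Let $Z_t$ count the jobs $j\in J$ that draw scale $i_j$ and ticket $t$. It is a sum of independent indicators with mean
$$\lambda_t=\sum_{j\in J:\ t\in I_j}\frac1{m|I_j|}.$$
In round $t$ the mechanism serves at least $\min(C,Z_t)$ jobs of value at least $\theta$. If these $Z_t$ jobs are sent to independent uniformly random nodes, at most $\min(C,Z_t)$ nodes are occupied. Hence
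$$\mathbb E\min(C,Z_t)\ge C\bigl(1-e^{-\lambda_t/C}\bigr)\ge(1-1/e)\min(C,\lambda_t).$$

Let $Q=\{t:\lambda_t\ge C\}$. Call $j\in J$ *light* if at most half of $I_j$ lies in $Q$, and *heavy* otherwise. A light job adds at least $1/(2m)$ to $\sum_{t\notin Q}\lambda_t$. So there are at most $2m\sum_{t\notin Q}\lambda_t$ light jobs.

For a heavy job, the interval $[a_j,o_j]$ contains $I_j$ and has length less than $m|I_j|$. More than a $1/(2m)$ fraction of it therefore lies in $Q$. A minimal subfamily of these intervals with the same union covers each round at most twice. The union thus has at most $4m|Q|$ rounds. It contains $o_j$ for every heavy job, so there are at most $4mC|Q|$ heavy jobs.

Altogether $|J|\le4m\sum_t\min(C,\lambda_t)$. Integrating over $\theta$ gives the ratio $4me/(e-1)<7m$. ∎

## D Proof of Theorem 6.1

**Upper bound.** Each job draws $y_j$ uniformly from $[0,1]$ and has score $v_j(1-e^{y_j-1})$. Each round runs the $C$ waiting jobs of highest score.

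Aggarwal et al. [1] prove that, in online bipartite matching with weights on the offline vertices, matching each arriving vertex to its free neighbor of highest score obtains a $1-1/e$ fraction of the optimum in expectation. Here jobs are the offline vertices, and (round, node) pairs arrive online.

For fixed coins, job $j$ runs exactly when, in some round of its window, its score exceeds the $C$-th highest waiting score in the run without $j$. Charge it the resulting critical value. Shrinking the window cannot lower this value, so the mechanism is universally truthful.

**Lower bound.** We first record a monotonicity property. Fix the coins, the other reports, and a job's arrival time, and let $g<d$. Suppose the job is served when it reports $(v,g)$, and that $v$ is not the smallest such value. Then it pays less than $v$, by truthfulness and individual rationality. Type $(v,d)$ can make this report and gain positive utility, so it must also be served when it is truthful. Thus, for all but at most one $v$, service with deadline $g$ implies service with deadline $d$.

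Fix $\epsilon>0$ and a large $n$. A burst has $Cn$ independent jobs, with deadlines uniform in its first $n$ rounds and values uniform in $[1,1+\epsilon]$. Scale successive bursts so that, in the units of each burst, all earlier ones together are worth at most $\epsilon Cn$. Apply Lemma 5.2 with $S=n$ and $G=\{1,\dots,n\}$. Let $f$ be the input that ends with the resulting burst $b$.

Let $x(t)$ be the probability that a uniformly chosen job of burst $b$ is served under $f$, conditioned on its deadline being $t$. Put $Y(g)=\sum_{t\le g}x(t)$. The expected number of jobs of this burst served under $f$ is $CY(n)$.

Suppose the next burst arrives after $g$ rounds. This does not change $x(1),\dots,x(g)$. By the monotonicity property, a uniformly chosen job with any later deadline is served with probability at least $x(g)$. Lemma 5.2 therefore gives
$$Y(g)+(n-g)\,x(g)\le(1+\epsilon)g\qquad\text{for all }g\le n .$$
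Substitute $x(g)=Y(g)-Y(g-1)$ and divide by $(n-g)(n-g+1)$. For $g<n$ this gives
$$\frac{Y(g)}{n-g}-\frac{Y(g-1)}{n-g+1}\le(1+\epsilon)\left(\frac g{n-g}-\frac{g-1}{n-g+1}-\frac1{n-g+1}\right).$$
Sum over $g\le r$, where $n-r=\lceil n/e\rceil$. Since $\sum_{g\le r}1/(n-g+1)=1-o(1)$, we get
$$Y(r)\le(1+\epsilon)\bigl(1-2/e+o(1)\bigr)n .$$
Hence
$$Y(n)\le Y(r)+(n-r)\le(1+\epsilon)\bigl(1-1/e+o(1)\bigr)n .$$
The expected welfare on $f$ is at most $(1+\epsilon)CY(n)+\epsilon Cn$.

Let $N_{\le t}$ be the number of jobs of burst $b$ with deadline at most $t$. By Hall's theorem, all but $\max_t(N_{\le t}-Ct)^+$ of its jobs can be scheduled. By the Dvoretzky–Kiefer–Wolfowitz inequality, this maximum has expectation $O(\sqrt{Cn})$. So $\mathbb E[\mathrm{OPT}]\ge(1-o(1))Cn$. Letting $n\to\infty$ and then $\epsilon\to0$ proves the lower bound. ∎
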